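# A phase transition in detecting and dating a change of the long memory parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines how small a change of the long memory parameter can be detected and how accurately it can be dated. A Gaussian series of length $n$ passes from $I(d)$ to $I(d+\delta)$ at an unknown time, and the innovations of the two regimes have correlation $\beta$. The answer is governed by the number
$$J=(1-\beta)\frac{d\tan \pi d}{\pi}-\frac{d^2}{2}+\frac{\arcsin^2(\beta\sin\pi d)}{2\pi^2}.$$
If $J<1$, the change is detectable exactly when $\sqrt n|\delta|\to\infty$, and the optimal dating error has order $N=\min(n,\delta^{-2})$. If $J>1$, there is no detection boundary: data-driven procedures detect every change, even with $\delta=0$, and date it with an error bounded in probability. If $J=1$, the optimal dating error is a random power of $N$ whose exponent follows the arcsine law. For independent regimes the transition occurs at $|d|\approx .458$, whatever the short memory dynamics.

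## 1 Introduction

This paper is concerned with two questions about a time series whose memory parameter moves from $d$ to $d+\delta$ at an unknown time. How small may $\delta$ be if the change is to be detected? How accurately can the time of the change be recovered?

Parametric tests for a change of $d$ go back to Beran and Terrin (1996) and Horváth and Shao (1999). Building on Kim (2000), Lavancier, Leipus, Philippe and Surgailis (2013) introduced variance ratio tests and proved their consistency under very general assumptions. For the date of the change, Lavielle and Ludeña (2000) obtained a bounded error when the change is fixed, and Yamaguchi (2011) a rate depending on its size. Bardet and Guenaizi (2020) treated the semiparametric case. For fractional Brownian motion, Bibinger (2020) showed that CUSUM tests detect changes at the parametric rate.

This work suggests the picture familiar from independent data: a detection boundary $\delta\asymp n^{-1/2}$ and a dating error of order $\delta^{-2}$. The way in which the two regimes are joined plays little role in it. Lavancier et al. (2013, Example 2.1) and Bardet and Guenaizi (2020) drive both regimes by the same noise, while Bibinger (2020) also allows independent regimes.

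We show that this picture is correct only in one region of the parameter space, and we solve the problem inside, outside and on the boundary of that region. Under long memory the join itself carries information. The $h$ observations on either side of it give a log-likelihood ratio close to $J\log h$. The candidate dates at a distance of order $h$ from the true one then have a total likelihood of about $h^{1-J}$ relative to the true date. Distant candidates dominate if $J<1$, and nearby ones if $J>1$.

Several ideas used below come from elsewhere. For a join at a *known* time, Picard (2011) showed that two independent fractional Brownian motions have a law singular to that of a single one. The term $d^2/2$ in $J$ comes from the Fisher–Hartwig exponent (Widom, 1973), and our spectral computation follows the pattern of Widom (1966) and Laptev and Safarov (1996). The threshold is analogous to that of Gaussian multiplicative chaos, viewed as a randomized shift (Kahane, 1985; Shamov, 2016), although our log-likelihoods are not Gaussian. The lower bounds use size-biasing in the spirit of Lyons, Pemantle and Peres (1995). The upper bounds for $J<1$ are of a standard kind. To our knowledge, the transition, its location, and the behavior at and beyond it are new.

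Section 2 describes the model and Section 3 the procedures. Section 4 states the main results. Section 5 gives the properties of the likelihood ratio on which they rest, and Section 6 contains the proofs.

## 2 The null and alternative hypotheses

Let $a(z)=\sum_{j\ge0}a_jz^j$ have real coefficients, $a_0>0$, no zeros in $|z|\le1$, and
$$\|a\|_*:=\sum_j(1+|j|)|a_j|<\infty.$$
Then $\|1/a\|_*<\infty$ by Wiener's lemma. Put
$$\psi_d(z):=(1-z)^{-d}a(z),\qquad (1-z)^{-d}=\sum_{j\ge 0}\pi_j(d)z^j .$$
Let $\{\zeta_s\}$ and $\{\eta_s\}$, $s\in\mathbb Z$, be independent standard Gaussian white noises. For $\beta\in[-1,1]$ set $\zeta'_s:=\beta\zeta_s+\sqrt{1-\beta^2}\,\eta_s$. With $L$ the lag operator, define the stationary series
$$Y_t:=\psi_d(L)\zeta_t,\qquad Y'_t:=\psi_{d+\delta}(L)\zeta'_t.$$
The spectral density of $Y$ with respect to $d\lambda/2\pi$ is $f=|1-e^{i\lambda}|^{-2d}g$, where $g:=|a(e^{i\lambda})|^2$.

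The parameters $d\in(-.5,.5)$, $\beta$ and $a$ are fixed. The sequence $\delta=\delta_n$ is arbitrary, provided that $d+\delta_n$ stays in a compact subset of $(-.5,.5)$. Fix $\tau\in(0,.5)$ and let $\mathcal T_n:=[\tau n,(1-\tau)n]\cap\mathbb Z$. We observe $X_1,\dots,X_n$.

$\mathbf H_0$: $X_t=Y_t$ for all $t$.

$\mathbf H_1$: For some $k\in\mathcal T_n$, $X_t=Y_t$ for $t\le k$ and $X_t=Y'_t$ for $t>k$.

We write $\mathrm P_0$ and $\mathrm P_k$ for these laws, and $\bar{\mathrm P}$ for the joint law of $(k,X)$ when $k$ is uniform on $\mathcal T_n$. The change is called *detectable* if there are tests whose size tends to 0 and whose power under $\bar{\mathrm P}$ tends to 1. We write $X_I:=(X_t)_{t\in I}$ and $N:=\min(n,\delta^{-2})$.

**Example 2.1.** All causal invertible FARIMA series with $|d|<.5$ are covered. The choice $a=1$, $\beta=1$ gives the stationary case of Example 2.1 in Lavancier et al. (2013), and $\beta=0$ gives independent regimes. Fractional Gaussian noise with Hurst index $d+.5$ is covered too. Indeed, its $g$ is positive and is smooth apart from a singularity $|\lambda|^{2+2d}$, so that its Fourier coefficients are $O(|j|^{-3-2d})$. Cumulated sums of $X$, which are nonstationary, reduce to our model by differencing.

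The central quantity of the paper is
$$J=J(d,\beta):=(1-\beta)\frac{d\tan \pi d}{\pi}-\frac{d^2}{2}+\frac{\arcsin^2(\beta\sin\pi d)}{2\pi^2}.\tag{2.1}$$
It has the representation
$$J=\frac1{2\pi}\int_{\mathbb R}\varphi_\beta\Big(\frac{\sin^2\pi d}{\cosh^2\pi\xi}\Big)d\xi,\qquad \varphi_\beta(x):=\frac{(1-\beta)x}{1-x}+\frac12\log\frac{1-x}{1-\beta^2x}.\tag{2.2}$$
To see this, use the formula
$$\int_{\mathbb R}\frac{d\xi}{\cosh^2\pi\xi-\sin^2\theta}=\frac{2\theta}{\pi\sin\theta\cos\theta},\qquad |\theta|<\pi/2,$$
and its consequence $\int\log(1-\sin^2\theta/\cosh^2\pi\xi)\,d\xi=-2\theta^2/\pi$.

Clearly $J(d,1)=0$. For $\beta<1$ we have $\varphi'_\beta\ge(1-\beta)^2/2$, so $J$ increases strictly from $0$ to $\infty$ as $|d|$ goes from $0$ to $.5$. Hence $J=1$ at a unique value $|d|=d_c(\beta)$. For independent regimes, $d_c(0)\approx.458$.

## 3 The testing and dating procedures

### 3.1 Statistics comparing the two regimes

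Let $Z_t:=\big(((1-L)X_t)^2,\,((1-L)^2X_t)^2\big)\in\mathbb R^2$ for $t\ge3$. Let $\hat\mu_-$ and $\hat\mu_+$ be the averages of $Z_t$ over $t\le\tau n$ and over $t>(1-\tau)n+2$. Define
$$\hat\Delta:=|\hat\mu_+-\hat\mu_-|,\qquad \tilde k:=\operatorname*{argmin}_{j\in\mathcal T_n}\Big\{\sum_{t\le j}|Z_t-\hat\mu_-|^2+\sum_{t>j}|Z_t-\hat\mu_+|^2\Big\}.\tag{3.1}$$

### 3.2 A preliminary estimate of the spectrum

Let $\hat\gamma(\cdot)$ be the uncentered sample autocovariances of $X_1,\dots,X_{\lfloor\tau n/4\rfloor}$. Put $\hat V(h):=\sum_{i,j=1}^h\hat\gamma(i-j)$, $h_1:=\lfloor e^{\sqrt{\log n}}\rfloor$ and $h_2:=\lfloor\log^{10}n\rfloor$. Define
$$\hat d:=\frac12\log_2\frac{\hat V(2h_1)}{\hat V(h_1)}-\frac12,\qquad \hat g(\lambda):=\sum_{|l|\le\log n}e^{il\lambda}\sum_{0\le j,j'<h_2}\pi_j(-\hat d)\pi_{j'}(-\hat d)\,\hat\gamma(l+j-j').$$
Set $\hat f:=|1-e^{i\lambda}|^{-2\hat d}\hat g$ if $|\hat d|<.5$ and $\hat g>0$, and $\hat f:=1$ otherwise.

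**Proposition 3.1.** *Under both hypotheses, $|\hat d-d|\log n+\sup|\hat g-g|=O_p(1/\log n)$ and $\|\hat g-g\|_*\to_p0$.*

Any estimate with these properties, computed from the same observations, may be used instead.

### 3.3 Statistics examining the join

Let $\Sigma_r(f,\beta)$ be the covariance matrix of $2r$ consecutive values of a stationary series with spectral density $f$, with its two off-diagonal $r\times r$ blocks multiplied by $\beta$. Let $\phi(\cdot;\Sigma)$ be the centered Gaussian density, and let $\beta_1,\beta_2,\dots$ enumerate the rationals in $[-1,1)$. Define
$$T_j(r):=\log\sum_{m\ge1}2^{-m}\frac{\phi\big(X_{(j-r,j+r]};\Sigma_r(\hat f,\beta_m)\big)}{\phi\big(X_{(j-r,j+r]};\Sigma_r(\hat f,1)\big)}.\tag{3.2}$$
Let $r(h)$ be the largest power of two not exceeding $\min(h,\tau n/2)$.

**Testing procedure.** Reject $\mathbf H_0$ when
$$\hat\Delta>n^{-1/3}\qquad\text{or}\qquad\max_{j\in\mathcal T_n}T_j(r(n))>\log n+\sqrt{\log n}.\tag{3.3}$$

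**Dating procedure.** The candidates are the $j\in\mathcal T_n$ with $|j-\tilde k|\le\hat\Delta^{-3}$. Say that $j$ *loses* to $j'\ne j$ if $T_j(r)\le T_{j'}(r)$ for $r=r(|j-j'|)$. The *radius* of $j$ is its largest distance to a candidate to which it loses, or zero if there is none. Let $\hat k$ be a candidate of smallest radius.

This way of building an estimator from pairwise tests is that of Birgé (2006). Neither procedure uses $d$, $\delta$, $\beta$ or $a$.

## 4 Consistency and optimal rates

In the lower bounds and in Theorem 4.3, tests and estimators $k^\circ$ may depend on all parameters except $k$.

**Theorem 4.1.** *Let $J<1$.*

*(i) The change is detectable if and only if $\sqrt n|\delta|\to\infty$. If $\delta=O(n^{-1/2})$, every test whose size tends to 0 has power tending to 0 under $\bar{\mathrm P}$.*

*(ii) $\tilde k-k=O_p(N)$ uniformly in $k\in\mathcal T_n$. If $\delta\to0$, this rate is optimal:*
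$$\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\ \sup_{k^\circ}\ \bar{\mathrm P}(|k^\circ-k|\le\epsilon N)=0.$$

**Theorem 4.2.** *For all $d$ and $a$, the size of the test (3.3) tends to 0. Let $J>1$. Then the following hold uniformly in $k\in\mathcal T_n$, for every sequence $\delta$, including $\delta=0$.*

*(i) The power of (3.3) tends to 1.*

*(ii) $\hat k-k=O_p(1)$.*

**Theorem 4.3.** *Let $J=1$.*

*(i) The change is detectable for every sequence $\delta$.*

*(ii) If $\delta\to0$, then for every $x\in(0,1)$,*
$$\sup_{k^\circ}\ \bar{\mathrm P}(|k^\circ-k|\le N^x)\longrightarrow\frac2\pi\arcsin\sqrt x.$$

Taking $\delta=0$ and $\beta=0$ gives the following consequence.

**Corollary 4.1.** *Let two independent fractional Brownian motions with the same scale and the same Hurst index $d+.5$ be joined continuously at an unknown time $k\in\mathcal T_n$, and observed at times $0,1,\dots,n$. The join is detectable if and only if $|d|\ge d_c(0)$. It can be dated within $O_p(1)$ if and only if $|d|>d_c(0)$.*

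**Remark 4.1.** If $k$ is known and $\delta=0$, Proposition 5.2 below yields a consistent test as soon as $J>0$. The threshold 1 is the price of searching over the dates.

**Remark 4.2.** For $J\ge1$, a rejection establishes that a break occurred, but not that $\delta\neq0$. Distinguishing a break of size $\delta$ from a break of size 0 still requires $\sqrt n|\delta|\to\infty$, by Lemma 6.2. Note also that the evidence grows only logarithmically in $n$. The results are asymptotic, and we make no claim about small samples or non-Gaussian innovations.

## 5 The likelihood ratio for fractionally integrated processes

Throughout this section $\delta=0$. The operator, Hilbert–Schmidt and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The projection onto the first $h$ coordinates of $\ell^2$ is $\Pi_h$, and $[A,B]:=AB-BA$.

### 5.1 Canonical correlations between past and future

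Let $u_1,u_2,\dots$ and $v_1,v_2,\dots$ be the Gram–Schmidt orthonormalizations of $Y_0,Y_{-1},\dots$ and of $Y_1,Y_2,\dots$. The matrix $R:=(\mathrm Eu_iv_j)$ is symmetric, because $Y$ is time reversible. The singular values $\rho_i(p,q)$ of $\Pi_pR\Pi_q$ are the canonical correlations between $Y_{(-p,0]}$ and $Y_{(0,q]}$. One of $p,q$ may be infinite.

**Proposition 5.1.** *(i) For all $h\ge1$,*
$$\|R\|\le1-c,\qquad\|[\Pi_h,R]\|_2\le C,\qquad\sum_i\rho_i(h,h)\le C\log 2h.$$

*(ii) Let $\Phi(x)/x$ be smooth and positive on $[0,1)$. Put*
$$M(p,q):=\sum_i\Phi(\rho_i(p,q)^2),\qquad M(h):=M(h,h),\qquad c_\Phi:=\frac1{2\pi}\int_{\mathbb R}\Phi\Big(\frac{\sin^2\pi d}{\cosh^2\pi\xi}\Big)d\xi.$$
*Then $M(p,q)=M(p\wedge q)+O(1)$ and, for $h\le h'$,*
$$M(h')-M(h)=c_\Phi\log\frac{h'}h+O\Big(1+\sqrt{\log (h'/h)}\Big),\qquad M(h)=c_\Phi\log h+o(\sqrt{\log h}).$$

*The constants $c,C>0$ and the $O$-terms are uniform when $|d|$ stays away from $.5$ and $\|a\|_*$, $\|1/a\|_*$ stay bounded.*

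### 5.2 A given change-point

Let $\Lambda_{p,q}$ be the log-likelihood ratio of $\mathrm P_k$ to $\mathrm P_0$ based on $X_{(k-p,k+q]}$, and let $\Lambda(h):=\Lambda_{h,h}$. Under $\mathrm P_k$, the joint law of these variables does not depend on $k$. Let $B$ be a standard Brownian motion.

**Proposition 5.2.** *Under $\mathrm P_k$ the following hold.*

*(i) $\mathrm E(\Lambda_{p,q}-\Lambda(p\wedge q))^2\le C$.*

*(ii) For $h\le h'$, the increment $\Lambda(h')-\Lambda(h)$ has mean $J\log(h'/h)+O(1+\sqrt{\log(h'/h)})$ and variance at most $C(1+\log(h'/h))$.*

*(iii) If $J>0$, there is $\sigma>0$ such that, as $m\to\infty$,*
$$\frac{\Lambda(2^{\lfloor my\rfloor})-J\lfloor my\rfloor\log2}{\sigma\sqrt{m\log2}}\longrightarrow_{D[0,1]}B(y).$$

### 5.3 An unknown change-point

Consider the following *local problem*. We observe $X_{(t_0,t_*]}$, where $t_0=-\infty$ is allowed. The change-point $k$ is uniform on an interval $\mathcal J$ of $H$ integers. The lengths $p:=k-t_0$ and $q:=t_*-k$ satisfy $c_0H\le p\wedge q\le C_0H$ on $\mathcal J$, for fixed constants $0<c_0\le1\le C_0$. Put $\mathcal L_j:=d\mathrm P_j/d\mathrm P_0$.

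**Proposition 5.3.** *(i) If $J<J'<1$, then uniformly in $k\in\mathcal J$ and $1\le\ell\le H$,*
$$\sum_{j\in\mathcal J,\ |j-k|\le\ell}\mathcal L_j=O_p(\ell^{1-J'}H^{J'}).$$

*(ii) Let $J=1$ and $H\to\infty$. Let $i_*$ minimize $S_i:=\Lambda(2^i)-i\log2$ over $1\le2^i\le c_0H$, and put $y_H:=i_*/\log_2H$. Then $y_H$ converges in law to the arcsine distribution. For every $\epsilon>0$, the posterior probability of*
$$\{j\in\mathcal J:\ H^{y_H-\epsilon}\le1+|j-k|\le H^{y_H+\epsilon}\}$$
*tends to 1 in probability. Moreover,*
$$\frac{\log\big(H^{-1}\sum_{j\in\mathcal J}\mathcal L_j\big)}{\sigma\sqrt{\log H}}\longrightarrow_{\rm law}B(1)-\min_{[0,1]}B.\tag{5.1}$$

## 6 Appendix: proofs

We write $\mathrm{KL}$ for Kullback–Leibler divergence and $\mathrm{MI}$ for mutual information. Three standard facts are used repeatedly.

**(F1)** For bounded self-adjoint $A,A'$ and a Lipschitz function $F$, one has $\|F(A)-F(A')\|_2\le\mathrm{Lip}(F)\|A-A'\|_2$ (Birman and Solomyak, 2003). Taking $A'=(2\Pi-1)A(2\Pi-1)$ for a projection $\Pi$ gives $\|[\Pi,F(A)]\|_2\le\mathrm{Lip}(F)\|[\Pi,A]\|_2$.

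**(F2)** For a standard Gaussian vector $z$ and symmetric $A$, the form $\langle z,Az\rangle$ has variance $2\|A\|_2^2$. Its fourth central moment is at most 15 times its squared variance.

**(F3)** $\mathrm P(E)\le(\mathrm{KL}(\mathrm P\|\tilde{\mathrm P})+\log2)/\log(1/\tilde{\mathrm P}(E))$ for every event $E$. Thus a bounded divergence transfers small probabilities from $\tilde{\mathrm P}$ to $\mathrm P$. Also $\mathrm E_{\mathrm P}|\log d\mathrm P/d\tilde{\mathrm P}|\le\mathrm{KL}(\mathrm P\|\tilde{\mathrm P})+2$.

Let $b_j$ be the coefficients of $1/\psi_d$. *Whitening $Y$ after time 0* means forming
$$e_t:=\sum_{j=0}^{t-1}b_jY_{t-j}=\zeta_t+\sum_{s\ge1}\kappa(t,s)\zeta_{1-s},\qquad t\ge1,\tag{6.1}$$
which defines the matrix $\kappa$. We write $\kappa'$ for the corresponding matrix of $Y'$. Since $\psi_d$ is outer, $Y_{\le t}$ and $\zeta_{\le t}$ span the same space.

Identify $\ell^2$ with the functions in $L^2(0,\infty)$ that vanish on $(0,1)$ and are constant on each $[t,t+1)$. Extend $\kappa$ by zero on the orthogonal complement. Let $\kappa_\infty$ be the integral operator with kernel
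$$\kappa_\infty(x,y):=\frac{\sin\pi d}\pi\,\frac{(y/x)^d}{x+y},$$
and put $\tilde\kappa:=\kappa+\mathbf 1_{(0,1)}\kappa_\infty\mathbf 1_{(0,1)}$.

**Lemma 6.1.** *With constants uniform as in Proposition 5.1,*
$$\|\tilde\kappa-\kappa_\infty\|_2+\|\kappa\|+\|[\Pi_h,\kappa]\|_2+\|(\Pi_{2h}-\Pi_h)\kappa\|_1\le C.\tag{6.2}$$
*Consequently, when $h'/h$ is bounded,*
$$\|\Pi_{h'}\kappa(1-\Pi_h)\|_2+\|(1-\Pi_h)\kappa\Pi_{h'}\|_2\le C.\tag{6.3}$$

*Proof.* Let first $a=1$, and call the matrix $\kappa_d$. Put $m=t+s-1$ and $w_j=j\pi_j(-d)(m-j+1)\pi_{m-j+1}(d)$. The recursion $(j+1)\pi_{j+1}(d)=(j+d)\pi_j(d)$ gives
$$w_{j+1}-w_j=-dm\,\pi_j(-d)\pi_{m-j}(d).$$
Summing over $j<t$, we get
$$\kappa_d(t,s)=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(t-d)}{\Gamma(t)}\,\frac{\Gamma(s+d)}{\Gamma(s)}\,\frac1{t+s-1},\tag{6.4}$$
which also holds for $d=0$.

For general $a$, let $T(c)$ be the lower triangular Toeplitz matrix of a sequence $c$, and let $A:=(a_{t+s-1})_{t,s\ge1}$. With $V=(1-L)^{-d}\zeta$ we have $Y_{>0}=T(a)V_{>0}+AV_{\le0}$. Therefore
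$$\kappa-\kappa_d=T(\pi(-d))\;T(1/a)A\;T(\pi(d))^\top.$$
The entries of $T(1/a)A$ are absolutely summable, and the columns of $T(\pi(\pm d))$ are bounded in $\ell^2$. Hence $\|\kappa-\kappa_d\|_1\le C$, and it suffices to treat $a=1$.

The unitary substitution $x=e^u$ turns $\kappa_\infty$ into convolution with $\pi^{-1}\sin(\pi d)\,e^{-du}/(2\cosh(u/2))$. Its Fourier multiplier satisfies
$$\hat\kappa(\xi)=\frac{\sin\pi d}{\cos\pi(d+i\xi)},\qquad\frac{|\hat\kappa(\xi)|^2}{1+|\hat\kappa(\xi)|^2}=\frac{\sin^2\pi d}{\cosh^2\pi\xi}.\tag{6.5}$$
So $\kappa_\infty$ is bounded. The convolution kernel decays exponentially, whence $\|[\mathbf 1_{(0,x)},\kappa_\infty]\|_2\le C$ for all $x$.

By (6.4), the kernels of $\kappa_d$ and $\kappa_\infty$ differ on $[1,\infty)^2$ by at most $C|\kappa_\infty(x,y)|(1/x+1/y)$. This function is square integrable because $|d|<.5$. The first three terms of (6.2) are therefore bounded.

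For $h<t\le2h$, expand
$$\frac1{t+s-1}=\sum_{l\ge0}\frac{(2h-t)^l}{(2h+s-1)^{l+1}}.$$
The $l$th term contributes to $(\Pi_{2h}-\Pi_h)\kappa_d$ a rank one matrix of norm at most $C2^{-l}h^{.5-d}h^{d-.5}$. This bounds the last term of (6.2). Finally, (6.3) follows from the commutator bound after splitting off a bounded number of dyadic blocks of rows. $\Box$

*Proof of Proposition 5.1.* (i) Let $K:=\kappa\kappa^\top$ and $K_h:=\Pi_hK\Pi_h$. By (6.1), the vector $(e_1,\dots,e_h)$ has covariance $1+K_h$, and its projection on the past has covariance $K_h$. Hence
$$\rho_i(\infty,h)^2=\lambda_i/(1+\lambda_i),$$
where the $\lambda_i$ are the eigenvalues of $K_h$. This gives $\|R\|\le1-c$ and $\sum_i\rho_i(h,h)\le\|\Pi_h\kappa\|_1\le C\log2h$.

Let $s_t^2$ be the variance of the one-step prediction error based on $t$ values of $Y$. Then $s_\infty=a_0$, and (6.1) shows that $s_t^2/s_\infty^2\le1+K(t+1,t+1)$. By (6.2),
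$$\sum_{t=h}^{2h-1}\log(s_t^2/s_\infty^2)\le C.\tag{6.6}$$
Comparing the conditional and unconditional covariance determinants of $Y_{(0,h]}$ gives $\prod_i(1-\rho_i(p,h)^2)=\prod_{t<h}s_{p+t}^2/s_t^2$. Moreover, $\rho_i(p,h)$ is nondecreasing in $p$. Therefore
$$\|(1-\Pi_h)R\Pi_h\|_2^2=\sum_i\big(\rho_i(\infty,h)^2-\rho_i(h,h)^2\big)\le\sum_i\log\frac{1-\rho_i(h,h)^2}{1-\rho_i(\infty,h)^2}\le C.\tag{6.7}$$
As $R$ is symmetric, (i) follows.

(ii) Monotonicity, symmetry and (6.7) give $M(p,q)=M(p\wedge q)+O(1)$. It remains to study $M(\infty,h)=\operatorname{tr}F(K_h)$, where $F(x):=\Phi(x/(1+x))$.

Let $v$ be a unit eigenvector of $K_h$ in the range of $\Pi_h$, with eigenvalue $\lambda$. Then $\langle v,(K-\lambda)v\rangle=0$, and Taylor's formula gives
$$|\langle v,F(K)v\rangle-F(\lambda)|\le C\|(K-\lambda)v\|^2=C\|(1-\Pi_h)Kv\|^2.$$
Summing over an eigenbasis and using (6.2), we get $\operatorname{tr}F(K_h)=\operatorname{tr}\Pi_hF(K)+O(1)$.

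Let $Q$ be multiplication by $\mathbf 1_{[h+1,h'+1)}$. Since $F(0)=0$, and by (6.5),
$$\operatorname{tr}QF(\tilde\kappa\tilde\kappa^\top)=\operatorname{tr}(\Pi_{h'}-\Pi_h)F(K),\qquad\operatorname{tr}QF(\kappa_\infty\kappa_\infty^\top)Q=c_\Phi\log\frac{h'+1}{h+1}.$$
For an operator $A$ put $A^\sharp:=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$, and let $F_1(x):=\sqrt{F(x^2)}$, which is locally Lipschitz. Then $\operatorname{tr}QF(AA^\top)Q=\|(Q\oplus0)F_1(A^\sharp)\|_2^2$. By (F1) and (6.2), the operator $E:=F_1(\tilde\kappa^\sharp)-F_1(\kappa_\infty^\sharp)$ satisfies $\|E\|_2\le C$. The triangle inequality yields
$$\Big|\sqrt{\operatorname{tr}(\Pi_{h'}-\Pi_h)F(K)}-\sqrt{c_\Phi\log\tfrac{h'+1}{h+1}}\Big|\le\|(Q\oplus0)E\|_2.$$
This proves the estimate for the increments. The right-hand side tends to 0 as $h\to\infty$, uniformly in $h'$. Fixing a large $h$ and letting $h'\to\infty$ gives the last assertion. $\Box$

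*Proof of Proposition 5.2.* For $\beta=1$ all the variables vanish, so let $\beta<1$. Apply the two Gram–Schmidt maps of Section 5.1 to $X_k,X_{k-1},\dots$ and to $X_{k+1},X_{k+2},\dots$. The resulting sequence $w$ has covariance $1+D$ under $\mathrm P_0$ and $1+\beta D$ under $\mathrm P_k$, where $D:=R^\sharp$.

Let $D_{p,q}$ be the compression of $D$ by $\Pi_p\oplus\Pi_q$. Its nonzero eigenvalues are the nonzero numbers $\pm\rho_i(p,q)$. We have
$$\Lambda_{p,q}=\tfrac12\langle w,F(D_{p,q})w\rangle+\text{const},\qquad F(x):=\frac1{1+x}-\frac1{1+\beta x}.$$
Diagonalizing $D_{p,q}$ gives
$$\mathrm E\Lambda_{p,q}=\sum_i\varphi_\beta(\rho_i^2),\qquad\operatorname{Var}\Lambda_{p,q}=(1-\beta)^2\sum_i\frac{\rho_i^2(1+\rho_i^2)}{(1-\rho_i^2)^2}.\tag{6.8}$$
By Proposition 5.1 and (2.2), the means behave as required in (i) and (ii). The same proposition gives $\mathrm E\Lambda(h)=J\log h+o(\sqrt{\log h})$ and $\operatorname{Var}\Lambda(h)=\sigma^2\log h+o(\log h)$, with $\sigma>0$ if $d\ne0$.

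To treat the centered variables, write $A\approx A'$ if $\|A-A'\|_2\le C$, and write $\Pi_h$ also for $\Pi_h\oplus\Pi_h$. Let $h=p\wedge q$. Proposition 5.1(i) gives
$$D_{p,q}\approx\Pi_hD\Pi_h,\qquad D\approx\Pi_hD\Pi_h+(1-\Pi_h)D(1-\Pi_h).$$
Hence $F(D_{p,q})\approx\Pi_hF(D)\Pi_h$, by (F1) and $F(0)=0$.

Realize $w$ as $Uz$, with $U:=(1+\beta D)^{1/2}$ and $z$ standard Gaussian. By (F1), $[\Pi_h,U]\approx0$. So the kernel of $2\Lambda_{p,q}$ as a quadratic form in $z$ is
$$UF(D_{p,q})U\approx\Pi_hG\Pi_h,\qquad G:=(\beta-1)D(1+D)^{-1}.$$
This proves (i). For $Q:=\Pi_{h'}-\Pi_h$ we likewise have $\Pi_{h'}G\Pi_{h'}-\Pi_hG\Pi_h\approx QGQ$. Also
$$\|QGQ\|_2^2\le C\|QD\|_2^2\le C(1+\log(h'/h)),$$
by Proposition 5.1(ii) with $\Phi(x)=x$ and $p=\infty$. This proves (ii).

The forms $\langle z,QGQz\rangle$ for disjoint blocks $Q$ are independent. Each is a weighted sum of independent $\chi_1^2$ variables with bounded weights, and is thus asymptotically normal when its variance diverges. Together with the asymptotics of the mean and the variance, this gives convergence of the finite-dimensional distributions in (iii).

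By (ii) and (F2), the fourth central moment of $\Lambda(2^j)-\Lambda(2^i)$ is at most $C(j-i)^2$. Kolmogorov's criterion now gives tightness. $\Box$

Call a covariance $\Sigma'$ *$\epsilon$-close* to $\Sigma$ if $(1-\epsilon)\Sigma\le\Sigma'\le(1+\epsilon)\Sigma$.

**Lemma 6.2.** *Let $\mathrm P^\delta$ be the law of $X_{(k-p,k+h]}$ under $\mathrm P_k$, where $0\le p\le\infty$. If $|\delta|\log2h$ is small enough, the covariance of $\mathrm P^\delta$ is $(C|\delta|\log2h)$-close to that of $\mathrm P^0$, and $\mathrm{KL}(\mathrm P^\delta\|\mathrm P^0)\le Ch\delta^2$.*

*Proof.* Write $X=X^0+E$, where $X^0$ corresponds to $\delta=0$ and $E_t=\mathbf 1(t>k)(\psi_{d+\delta}-\psi_d)(L)\zeta'_t$. On the unit circle,
$$|\psi_{d+\delta}-\psi_d|^2\le C\delta^2(1+\log^2|\lambda|)\,|\lambda|^{-2|\delta|}f(\lambda).\tag{6.9}$$

Let $v$ be a polynomial in $e^{i\lambda}$ of degree less than $h$. Then $\sup|v|^2\le Ch\int|v|^2$, so at least half of $\int|v|^2$ comes from $|\lambda|\ge c/h$. As $f\ge c|\lambda|$, it follows that $\sup|v|^2\le Ch^2\int|v|^2f$. Use this bound on $|\lambda|<(2h)^{-A}$, with $A$ a large constant, and use (6.9) everywhere. The result is
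$$\int|v|^2|\psi_{d+\delta}-\psi_d|^2\le C\delta^2\log^2(2h)\int|v|^2f.$$
The covariance $\Sigma$ of $X^0$ is at least $1-\|R\|$ times its block diagonal part. Hence $\operatorname{Cov}E\le C\delta^2\log^2(2h)\,\Sigma$, and closeness follows.

In coordinates where $\Sigma=1$, the covariance of $X$ is $1+W$, with $\|W\|\le.5$ and $\|W\|_2^2\le9\operatorname{tr}(\Sigma^{-1}\operatorname{Cov}E)$. The divergence is at most $\|W\|_2^2$. By (6.1), the whitened future of $X^0$ has covariance at least 1. Thus
$$\operatorname{tr}(\Sigma^{-1}\operatorname{Cov}E)\le C\sum_{t\le h}\operatorname{Var}\Big(\sum_{j<t}b_jE_{k+t-j}\Big).$$
Each term is at most $C\delta^2$. For $d\ge0$ this is because $b\in\ell^1$ and the integral of (6.9) is $O(\delta^2)$. For $d<0$ it is because $b\in\ell^2$ and the supremum of (6.9) is $O(\delta^2)$. $\Box$

The next lemma says that the observations far to the right of $k$ can be simulated, at bounded cost, without knowing $k$ precisely.

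**Lemma 6.3.** *Let $t_1<t_2<t_3<t_4$ be spaced $h$ apart, and let $t_4\le t_*$. Suppose either that $t_0=-\infty$, or that $\delta=0$ and $t_0\le t_1$. Then there is a Markov kernel $\mathsf Q$ from $X_{(t_0,t_4]}$ to $X_{(t_4,t_*]}$ such that, for all $k\in(t_2,t_3]$,*
$$\mathrm E_k\,\mathrm{KL}\big(\mathrm P_k(\cdot\mid X_{(t_0,t_4]})\,\big\|\,\mathsf Q(\cdot\mid X_{(t_0,t_4]})\big)\le C.$$

*Proof.* The kernel makes three draws, none of which uses $k$. By the chain rule and the data processing inequality, the divergence is at most the sum of their costs.

First, if $t_0$ is finite, draw $Y_{\le t_0}$ from its conditional law given $Y_{(t_0,t_2]}$. In this case $\delta=0$, so $X_{(t_2,t_4]}$ is a function of $Y_{(t_2,t_4]}$ and the independent noise $\eta$. By (6.6), the cost is at most
$$\mathrm{MI}(Y_{\le t_0};Y_{(t_2,t_4]}\mid Y_{(t_0,t_2]})=\frac12\sum_{t=t_2-t_0}^{t_4-t_0-1}\log(s_t^2/s_\infty^2)\le C.$$

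Second, draw $\eta_{\le t_1}$ as an independent white noise. The cost is $\mathrm{MI}(\eta_{\le t_1};X_{\le t_4})$. Adjoin $\eta_{(t_1,k]}$ to $X_{\le t_4}$, and whiten $Y'$ after time $k$. By (6.1) and (6.3), the cost is at most $\frac12\|\Pi_{2h}\kappa'(1-\Pi_h)\|_2^2\le C$.

At this stage $\mathcal G:=(\zeta,\eta)_{\le t_1}$ is available. Third, draw $Y'_{(t_4,t_*]}$ from its conditional law given $\mathcal G$ and $Y'_{(t_3,t_4]}=X_{(t_3,t_4]}$. Let $e'$ be $Y'$ whitened after time $t_3$, and let $\Xi:=(\zeta,\eta)_{(t_1,t_3]}$. The cost is at most $\mathrm{MI}(e'_{(h,t_*-t_3]};\Xi\mid\mathcal G,e'_{\le h})$. Given $(\mathcal G,\Xi)$, the $e'_t$ are independent with unit variance. Given only $\mathcal G$, the variance of $e'_t$ is $1+\sum_{s\le2h}\kappa'(t,s)^2$. So the cost is at most $\frac12\|(1-\Pi_h)\kappa'\Pi_{2h}\|_2^2\le C$. $\Box$

*Proof of Proposition 5.3.* If $j\ge k+h$, the laws $\mathrm P_j$ and $\mathrm P_0$ agree on the observations entering $\Lambda_{p,h}$. Hence
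$$\mathrm E_k\big[(\mathcal L_j/\mathcal L_k)e^{\Lambda_{p,h}}\big]=\mathrm E_je^{\Lambda_{p,h}}=\mathrm E_0e^{\Lambda_{p,h}}=1.$$
By Markov's inequality, with probability at least $1-e^{-x}$,
$$\sum_{j\in\mathcal J,\ 2^i\le j-k<2^{i+1}}\mathcal L_j\le2^i\exp(x+\Lambda_{p,q}-\Lambda_{p,2^i}).\tag{6.10}$$
The same bound holds to the left of $k$, with $\Lambda_{2^i,q}$ in place of $\Lambda_{p,2^i}$. Both sides are treated alike below.

(i) Put $\gamma:=(J'-J)/3$ and $l_i:=1+\log(H/2^i)$. By Proposition 5.2 and (F2), the difference $\Lambda_{p,q}-\Lambda_{p,2^i}$ has mean at most $(J+\gamma)l_i+C$ and fourth central moment at most $Cl_i^2$. So it is below $(J+2\gamma)l_i+C+A$ for all $i$ with $2^i\le H$, except on an event of probability at most $C\sum_il_i^2(\gamma l_i+A)^{-4}$.

Now use (6.10) with $x=\gamma l_i+A$. Outside an event whose probability tends to 0 uniformly as $A\to\infty$, the $i$th sum is at most $Ce^{2A}2^i(H/2^i)^{J'}$ for every $i$. Also $\mathcal L_k=O_p(H^{J'})$. Summing over $2^i\le\ell$ gives (i).

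(ii) Put $\mathcal M:=\log\sum_{j\in\mathcal J}\mathcal L_j/\mathcal L_k$. By Proposition 5.2(i) and (F2),
$$\max_i|\Lambda_{p,2^i}-\Lambda(2^i)|=O_p(\log^{1/4}H).$$
Taking $x=\log^{1/4}H$ in (6.10), we obtain, uniformly in $i$,
$$\log\sum_{2^i\le|j-k|<2^{i+1}}\mathcal L_j/\mathcal L_k\le-S_i+o_p(\sqrt{\log H}).\tag{6.11}$$
The term $j=k$ can be absorbed into $i=0$. The boundedly many $i$ with $c_0H<2^i\le H$ can be absorbed into the last admissible index.

For a matching lower bound, fix $y\in(0,1)$ and let $i=\lfloor y\log_2H\rfloor$ and $h=2^i$. Cut $\mathcal J$ into blocks of length $h$; the incomplete block has vanishing probability. Condition on the block $(t_2,t_3]$ containing $k$. The data then have law $\mathrm P_*:=h^{-1}\sum_{t_2<j\le t_3}\mathrm P_j$.

Let $\tilde{\mathrm P}$ be the law that follows $\mathrm P_0$ up to $t_4$ and the kernel of Lemma 6.3 afterwards. Markov's inequality gives $d\tilde{\mathrm P}/d\mathrm P_*=O_p(1)$. By Lemma 6.3, (F3) and Proposition 5.2,
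$$\log(d\mathrm P_k/d\tilde{\mathrm P})=\Lambda_{p,t_4-k}+O_p(1)=\Lambda(h)+O_p(1).$$
Consequently
$$\mathcal M\ge\log(h\,d\mathrm P_*/d\mathrm P_k)\ge-S_i-O_p(1).$$
Let $y$ run over finer and finer finite grids, and use Proposition 5.2(iii) and (6.11). This gives
$$\mathcal M=-\min_iS_i+o_p(\sqrt{\log H}).\tag{6.12}$$

Brownian motion on $[0,1]$ has an almost surely unique minimizer, which has the arcsine law. This gives the limit of $y_H$. It also shows that $S_i-S_{i_*}$ is at least of order $\sqrt{\log H}$ in probability, uniformly over $|i-i_*|\ge\epsilon\log_2H/2$. So (6.11) and (6.12) imply the assertion on the posterior. Finally,
$$\log\Big(H^{-1}\sum_j\mathcal L_j\Big)=(\Lambda_{p,q}-\log H)+\mathcal M,$$
which gives (5.1). $\Box$

*Proof of Theorem 4.1.* We begin with the upper bounds, which hold for every $J$. Let $\mu(d)=(\mu_1,\mu_2)$ be the mean of $Z_t$ under $\mathrm P_0$, and let $\omega:=|1-e^{i\lambda}|^2$. For the probability measure proportional to $\omega f\,d\lambda$,
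$$\partial_d\log(\mu_2/\mu_1)=-\operatorname{Cov}(\omega,\log\omega)/\mathrm E\omega<0.$$
Hence $|\mu(d+\delta)-\mu(d)|\asymp|\delta|$.

The differenced series have bounded spectral densities. By (F2), a sum of $h$ consecutive centered $Z_t$ within one regime therefore has fourth moment $O(h^2)$. The same is true of the maximum of its partial sums (Móricz, 1976). The two terms $Z_{k+1},Z_{k+2}$ are $O_p(1)$. Splitting into dyadic ranges, we get
$$\sup_{h\ge h_0}\Big|\frac1h\sum_{t=k+1}^{k+h}(Z_t-\mu(d+\delta))\Big|=O_p(h_0^{-1/2}),\qquad\hat\Delta=|\mu(d+\delta)-\mu(d)|+O_p(n^{-1/2}).\tag{6.13}$$

Let $\sqrt n|\delta|\to\infty$. Then the test that rejects for $\hat\Delta>|\delta|^{1/2}n^{-1/4}$ is consistent. Further, the criterion in (3.1) at $j=k+h$ exceeds its value at $k$ by at least
$$h\hat\Delta\Big(\hat\Delta-2\Big|\frac1h\sum_{t=k+1}^{k+h}(Z_t-\hat\mu_+)\Big|\Big).$$
By (6.13), this is positive for all $h\ge A\delta^{-2}$, with probability close to 1 when $A$ is large. The left side of $k$ is treated in the same way. If $\sqrt n\delta$ is bounded, then $N\asymp n$ and there is nothing to prove. Arguing along subsequences, we conclude that $\tilde k-k=O_p(N)$.

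We turn to the lower bound in (i). Let first $\delta=0$, and let $\bar{\mathcal L}$ be the average of $\mathcal L_j$ over $\mathcal T_n$. Proposition 5.3(i) with $\mathcal J=\mathcal T_n$ and $\ell=H$ gives $\bar{\mathcal L}=O_p(1)$ under $\bar{\mathrm P}$. Any rejection region $E$ satisfies
$$\bar{\mathrm P}(E)\le A\,\mathrm P_0(E)+\bar{\mathrm P}(\bar{\mathcal L}>A).$$
So $\mathrm P_0(E)\to0$ implies $\bar{\mathrm P}(E)\to0$. Lemma 6.2 and (F3) extend this to $\delta=O(n^{-1/2})$.

For the lower bound in (ii), consider first the local problem and a possibly randomized estimator $k^\circ$. Let $E_k$ be the event
$$\sum_{j\in\mathcal J,\ |j-k|\le2\ell}\mathcal L_j\le A\ell^{1-J'}H^{J'}.$$
If $E_k$ holds for one $k$ within distance $\ell$ of $k^\circ$, the same bound applies to the sum of $\mathcal L_j$ over all $j$ within distance $\ell$ of $k^\circ$. Therefore
$$\mathrm P(|k^\circ-k|\le\ell,\ E_k)=\frac1H\,\mathrm E_0\sum_{k\in\mathcal J}\mathcal L_k\mathbf 1(|k^\circ-k|\le\ell,\ E_k)\le A(\ell/H)^{1-J'}.$$
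With Proposition 5.3(i), this shows that $\mathrm P(|k^\circ-k|\le\ell)\to0$ as $\ell/H\to0$, uniformly in $k^\circ$.

Now let $\delta\to0$. Cut $\mathcal T_n$ into blocks whose lengths $H$ lie between $cN$ and $2cN$, with $c$ small. Reveal to the statistician the block $(t_2,t_3]$ containing $k$, and the infinite past. Let $\tilde{\mathrm P}_k$ be the law that follows the model with $\delta=0$ up to $t_4=t_3+H$, and the kernel of Lemma 6.3 afterwards. By Lemmas 6.2 and 6.3,
$$\mathrm{KL}(\mathrm P_k\|\tilde{\mathrm P}_k)\le C.\tag{6.14}$$
Under $\tilde{\mathrm P}_k$, any estimator is a randomized estimator in the local problem with $t_0=-\infty$ and $t_*=t_4$. The preceding paragraph and (F3) complete the proof. $\Box$

*Proof of Proposition 3.1.* We have $f\in L^p$ for some $p>1$. By the Hausdorff–Young inequality, the autocovariances satisfy $n^{-1}\sum_{|j|\le2n}\gamma(j)^2=O(n^{-c})$ for some $c\in(0,1)$. Since $h_1=n^{o(1)}$, it follows that
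$$\max_{|j|\le2h_1}|\hat\gamma(j)-\gamma(j)|=O_p(n^{-c/3}).$$
As $g(\lambda)=g(0)+O(|\lambda|)$, the Fejér integral gives $\operatorname{Var}(Y_1+\dots+Y_h)=Ch^{2d+1}(1+O(h^{-c'}))$ for some $c'>0$. Hence $\hat d-d=O_p(h_1^{-c'})$, which is smaller than any power of $1/\log n$.

By (6.4), the variable $\sum_{j<h_2}\pi_j(-d)Y_{t-j}$ differs from $a(L)\zeta_t$ by a term of variance $O(1/h_2)$. So the Fourier coefficients of $\hat g$ with $|l|\le\log n$ have errors $O_p(\log^{-5}n)$, uniformly in $l$. The omitted coefficients of $g$ have absolute sum $o(1/\log n)$ and $\|\cdot\|_*$-norm $o(1)$. $\Box$

*Proof of Theorem 4.2.* We proceed in four steps.

*Step 1: $\hat f$ may be treated as deterministic.* Let $n_1=\lfloor\tau n/4\rfloor$ and $n_2=\lfloor\tau n/2\rfloor$. The estimate $\hat f$ depends on $\mathcal G:=(\zeta,\eta)_{\le n_1}$, and all windows in (3.2) lie in $(n_2,n]$.

Whiten $Y_{(n_2,k]}$ after time $n_2$ and $Y'_{(k,n]}$ after time $k$, taking $k=n$ under $\mathbf H_0$. Given $\zeta_{\le n_2}$ and $\eta_{\le k}$, the whitened vector is a constant plus the image of white noise under a block triangular matrix. This matrix has identity diagonal blocks and an off-diagonal block of norm at most $\|\kappa'\|$. Thus the conditional covariance of the whitened vector given $\mathcal G$ is bounded below. By (6.3), its conditional mean has bounded expected squared norm.

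Hence $\mathrm{MI}(\mathcal G;X_{(n_2,n]})\le C$. By (F3), to show that an event involving only the $T_j(r)$ has small probability, we may assume that $\hat f$ is independent of $X_{(n_2,n]}$.

We condition on $\hat f$ and assume that it obeys the bounds of Proposition 3.1. By the Wiener–Lévy theorem, the outer factor of $\hat g$ and its inverse then have bounded $\|\cdot\|_*$-norms. So Proposition 5.1 applies to $\hat f$ with uniform constants.

*Step 2: one window.* Let $\Lambda^{(m)}$ be the logarithm of the $m$th ratio in (3.2). In coordinates $z$ where $\Sigma_r(\hat f,1)=1$,
$$\Lambda^{(m)}=\tfrac12\langle z,Wz\rangle+\tfrac12\log\det(1-W).$$
The eigenvalues of $W$ are $1-(1\pm\hat\rho_i)/(1\pm\beta_m\hat\rho_i)$, where the $\hat\rho_i$ are the canonical correlations for $\hat f$. Hence, uniformly in $m$,
$$-C\le W\le1-c,\qquad\|W\|_1\le C\log2r.$$

Suppose that the true covariance $S$ of $z$ is $\epsilon$-close to 1, with $\epsilon$ small. Then $S^{1/2}WS^{1/2}-W$ has operator norm at most $C\epsilon$ and trace norm at most $C\epsilon\log2r$. Therefore
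$$\mathrm Ee^{\Lambda^{(m)}}=\Big(\frac{\det(1-W)}{\det(1-S^{1/2}WS^{1/2})}\Big)^{1/2}\le(2r)^{C\epsilon},\qquad\text{so}\qquad\mathrm Ee^{T_j(r)}\le(2r)^{C\epsilon}.\tag{6.15}$$
Suppose instead that the covariance of the window is $\epsilon$-close to $\Sigma_r(\hat f,\beta_m)$. Then (6.8), Proposition 5.1 and the bound on $\|W\|_1$ give
$$\mathrm E\Lambda^{(m)}\ge(J(\hat d,\beta_m)-C\epsilon)\log r-C_m(1+\sqrt{\log r}),\qquad\operatorname{Var}\Lambda^{(m)}\le C\log2r.\tag{6.16}$$

Let $\delta\to0$ and $r\le R_n:=\min(n,\delta^{-4})$. By Proposition 3.1 and Lemma 6.2 with $p=0$, the matrix $\Sigma_r(f,1)$ is $O(1/\log n)$-close to $\Sigma_r(\hat f,1)$. The same is true with $-1$ in place of 1, by a change of signs, and then with any $\beta$, by convexity. Two consequences follow.

If $r\le|j-k|$, the window around $j$ lies within one regime. By Lemma 6.2, (6.15) then applies with $\epsilon=o(1)$.

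For $j=k$, (6.16) applies with $\epsilon=C|\beta_m-\beta|+o(1)$. Fix $\beta_m$ close to $\beta$, and recall that $T_k(r)\ge\Lambda^{(m)}-m\log2$. Since $J>1$, (F2) gives a $\gamma>0$ such that, for large $n$,
$$\mathrm P_k\big(T_k(r)\le(1+\gamma)\log r\big)\le C(\log2r)^{-2}.\tag{6.17}$$

*Step 3: the test.* Under $\mathbf H_0$ we have $\hat\Delta=O_p(n^{-1/2})$, and (6.15) holds with $\epsilon=O(1/\log n)$. By a union bound, the second event in (3.3) has probability $O(e^{-\sqrt{\log n}})$.

Under $\mathbf H_1$ with $|\delta|\ge n^{-1/4}$, the first event in (3.3) has probability tending to 1, by (6.13). If $|\delta|<n^{-1/4}$, then $R_n=n$, and the second event has probability tending to 1 by (6.17).

*Step 4: the estimator.* It suffices to argue along subsequences. If $\delta$ stays away from 0, then $|\hat k-k|\le|\tilde k-k|+\hat\Delta^{-3}=O_p(1)$.

Let $\delta\to0$. With probability tending to 1, the true date $k$ is a candidate and all candidates are within distance $R_n$ of it. When $\sqrt n|\delta|\to\infty$, this follows from $\hat\Delta\asymp|\delta|$ and $\tilde k-k=O_p(\delta^{-2})$. When $\sqrt n\delta$ is bounded, it follows from $\hat\Delta=O_p(n^{-1/2})$.

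For each dyadic $r$, at most $Cr$ dates $j$ have $r(|j-k|)=r$. By (6.15) and (6.17), the probability that $k$ loses to some $j$ with $A\le|j-k|\le R_n$ is at most
$$C\sum_{\text{dyadic }r>A/2}\big(r^{-\gamma/2}+(\log2r)^{-2}\big)$$
for large $n$. This tends to 0 as $A\to\infty$. Outside that event, the radius of $k$ is less than $A$. Every candidate at distance at least $A$ from $k$ loses to $k$, and so has radius at least $A$. Thus $|\hat k-k|<A$. $\Box$

*Proof of Theorem 4.3.* (i) Compute $\bar{\mathcal L}$ as if $\delta=0$, and reject when $\bar{\mathcal L}>\log n$. The size is at most $1/\log n$. For $\delta=0$ the power tends to 1, because the limit in (5.1) is almost surely positive. By Lemma 6.2 and (F3), the power still tends to 1 if $n\delta^2\le c_n$, where $c_n\to\infty$ slowly enough. When $n\delta^2>c_n$, use the test based on $\hat\Delta$ from the proof of Theorem 4.1.

(ii) We first bound the supremum from above. Let $H:=\lfloor N/\log N\rfloor$. Cut $\mathcal T_n$ into blocks of length $H$, neglecting the incomplete one, and define $\tilde{\mathrm P}_k$ as in (6.14). By Lemma 6.2, the laws of $X_{\le t_4}$ under $\mathrm P_k$ and $\tilde{\mathrm P}_k$ have divergence $O(H\delta^2)=o(1)$. So $y_H$ is asymptotically arcsine distributed under $\bar{\mathrm P}$ too.

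For an estimator $k^\circ$, consider the event
$$E:=\{|k^\circ-k|\le N^x,\ y_H>x+2\epsilon\}.$$
We work under the laws $\tilde{\mathrm P}_k$. On $E$, the interval $[k^\circ-N^x,k^\circ+N^x]$ contains $k$, and its posterior probability is $o_p(1)$ by Proposition 5.3(ii). But a set chosen from the data contains $k$ and has posterior probability below $\gamma$ with probability at most $\gamma$. Hence the probability of $E$ tends to 0.

By (6.14) and (F3), $\bar{\mathrm P}(E)\to0$ as well. Letting $\epsilon\downarrow0$ gives the upper bound $\frac2\pi\arcsin\sqrt x$.

To show that this bound is attained, we argue along subsequences. Suppose that $N/n\to0$. Cut $\mathcal T_n$ into blocks of length $H':=\lfloor AN\rfloor$. For each block, take the observations within distance $H'$ of it, and compute the posterior median of the local problem as if $\delta=0$.

When the data have $\delta=0$, Propositions 5.2(iii) and 5.3(ii) show that $y_{H'}-y_H\to_p0$. They also show that the median for the block containing $k$ has error at most $N^{y_H+\epsilon}$, with probability tending to 1. By Lemma 6.2 and (F3), this remains true for the actual $\delta$.

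Output the median of the block containing $\tilde k$. Since $k$ is uniform and $\tilde k-k=O_p(N)$, this is the correct block with probability arbitrarily close to 1 when $A$ is large. Letting $A\to\infty$ and $\epsilon\downarrow0$ gives the matching lower bound. If $N\ge cn$, the same argument applies with the single block $\mathcal T_n$. $\Box$
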